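\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\der}{\mathbf{H}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Orthogonal Projection and Flat Bundles]
{Orthogonal Projection and the Spectral Sequence of a Flat Isometric Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Banagl proved that the real Leray-Serre spectral sequence of a flat bundle
collapses when the monodromy acts by isometries of a closed fiber. We give a
short proof that uses neither Hodge theory nor methods from intersection
spaces. The map sending a closed form on the fiber to its cohomology class is
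$L^2$-continuous, so orthogonal projection extends it equivariantly to all
forms. This extension identifies the spectral sequence with that of a double
complex whose vertical differential is zero. The fiber need not be orientable
and the base need not be compact. The corresponding splitting of equivariant
cohomology holds for every discrete group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a \emph{flat} bundle we mean a fiber bundle equipped with an atlas whose
transition functions are locally constant. We give an elementary proof of the
following theorem, which for closed $B$ and oriented $F$ is the main result of
M.~Banagl's paper \cite{banagl}.

\begin{thm*} (See Theorem \ref{thm.main}.)
Let $\pi:E\to B$ be a flat, smooth bundle over a smooth manifold, with closed
fiber $F$ and structure group $H$. Assume one of the following:
\begin{enumerate}
\item $H$ is a Lie group whose action on $F$ is smooth and proper.
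\item $F$ carries a Riemannian metric which is preserved by the image of the
monodromy $\pi_1(B,b)\to H$, for a point $b$ in each component of $B$.
\end{enumerate}
Then all differentials $d_r$, $r\geq 2$, in the real cohomology Leray-Serre
spectral sequence of $\pi$ vanish, and
\[ H^k(E;\real)\cong\bigoplus_{p+q=k}H^p(B;\der^q), \]
where $\der^q$ is the local system formed by the $q$-th real cohomology groups
of the fibers.
\end{thm*}

The same argument computes equivariant cohomology. In \cite{banagl}, the next
statement is proved when $F$ is oriented and $G$ is the fundamental group of a
closed, smooth, aspherical manifold.

\begin{thm*} (See Theorem \ref{thm.equiv}.)
For any isometric action of a discrete group $G$ on a closed Riemannian
manifold $F$,
\[ H^k_G(F;\real)\cong\bigoplus_{p+q=k}H^p(G;H^q(F;\real)). \]
\end{thm*}

The idea is to assign a cohomology class to \emph{every} form on $F$: project
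the form orthogonally to the $L^2$-closure of the closed forms, and take the
class of the result. Poincar\'e duality and the Cauchy-Schwarz inequality show
that this class is defined. We obtain a cochain map
$P:\Omega^\bullet(F)\to H^\bullet(F)$ that commutes with isometries, and
therefore passes to the bundle. There it replaces the \v{C}ech-de Rham complex
by a double complex with zero vertical differential, and collapse follows at
once.

We know of two earlier routes to the theorem. Banagl uses the multiplicatively
structured forms of \cite{banagl-derham}, their fiberwise cotruncations, which
rest on the Hodge decomposition, and Poincar\'e lemmas for these complexes. He
then runs an induction over the pages of a family of spectral sequences. None
of these steps occurs below. The other route is through the degeneration
results of Dai \cite{dai} and M\"uller \cite{mueller} for flat Riemannian
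submersions, which use fiberwise harmonic forms. There is also a shortcut,
presumably known to experts: one can lift \v{C}ech cocycles through an
equivariant choice of representatives $H^\bullet(F)\to\Omega^\bullet(F)$. To
get smooth representatives from hypothesis (2), however, one invokes either the
Hodge theorem or, in order to average, the Myers-Steenrod theorem
\cite{myerssteenrod} that the isometries form a compact Lie group acting
smoothly. Our map $P$ goes in the opposite direction. It never has to produce a
smooth form, so no regularity theorem is needed.

The ingredients are classical. That a quasi-isomorphism between a complex and
its cohomology forces degeneration is the principle behind Deligne's criteria
\cite{deligne}. Orthogonal projection is the elementary first step in the
approach of Weyl \cite{weyl} and Kodaira \cite{kodaira} to harmonic forms, and
it is the usual way to split a unitary representation. Our observation is that
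this first step already suffices for Banagl's theorem.

\section{Forms Pulled Back from the Fiber}
\label{sec.forms}

Cohomology has real coefficients unless others are indicated, and $F$ is
nonempty. An open cover of $B$ is \emph{good} if each nonempty finite
intersection of its members is diffeomorphic to a Euclidean space. Every open
cover has a good refinement \cite[\S 5]{botttu}. We begin with the standard
translation of the two hypotheses into a statement about charts.

\begin{lemma} \label{lem.atlas}
Under hypothesis (1) or (2), there are a Riemannian metric on $F$, a good cover
$\fU=\{U_\alpha\}$ of $B$, trivializations
$(\pi,f_\alpha):\pi^{-1}U_\alpha\to U_\alpha\times F$, and isometries
$g_{\alpha\beta}$ of $F$ such that
\begin{equation} \label{equ.transition}
f_\alpha=g_{\alpha\beta}\circ f_\beta
\quad\text{on }\pi^{-1}(U_\alpha\cap U_\beta).
\end{equation}
\end{lemma}

\begin{proof}
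Restrict the flat atlas to a good cover. The intersections are connected, so
the transition functions become constant elements of $H$.

In case (1), $H\times F$ is the preimage of the compact space $F\times F$ under
the proper map $(h,x)\mapsto(hx,x)$. Thus $H$ is compact, and averaging any
metric over $H$ gives an invariant one.

In case (2), treat each component of $B$ separately. The transition functions
define a covering $Q\to B$, which is a principal bundle for $H$ made discrete,
and $E=Q\times_H F$. The component $Q_0$ of $Q$ through the base point is a
principal bundle for the monodromy group. Sections of $Q_0$ over the
contractible sets $U_\alpha$ give trivializations of $E$ whose transition
functions are constant elements of that group.
\end{proof}

Fix such data. The letters $U,V$ will denote nonempty finite intersections of
members of $\fU$. For $U\subset U_\alpha$, restrict $f_\alpha$ to $\pi^{-1}U$
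and put
\[ A^\bullet(U)=f_\alpha^\ast\,\Omega^\bullet(F)
   \subset\Omega^\bullet(\pi^{-1}U). \]
By \eqref{equ.transition}, this subcomplex does not depend on $\alpha$. For
$V\subset U$, restriction maps $A^\bullet(U)$ to $A^\bullet(V)$.

\begin{lemma} \label{lem.local}
The inclusion $A^\bullet(U)\subset\Omega^\bullet(\pi^{-1}U)$ is a
quasi-isomorphism.
\end{lemma}

\begin{proof}
Up to a diffeomorphism, $f_\alpha:\pi^{-1}U\to F$ is the projection
$\real^n\times F\to F$. Hence $f_\alpha^\ast$ is injective on forms, and it is
bijective on cohomology by homotopy invariance.
\end{proof}

\section{Fiberwise Projection}
\label{sec.projection}

We first work on a single fiber. Recall Poincar\'e duality for a closed,
oriented $m$-manifold $F$: the de Rham groups are finite dimensional, and
$([\omega],[\eta])\mapsto\int_F\omega\wedge\eta$ is a perfect pairing of
$H^q(F)$ with $H^{m-q}(F)$. Without an orientation, the same holds if $\eta$
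takes values in the orientation line bundle. Both statements are proved by a
Mayer-Vietoris induction, with no use of harmonic forms
\cite[\S 5 and \S 7]{botttu}.

\begin{prop} \label{prop.P}
Let $F$ be a closed Riemannian manifold. For each $q$ there is a linear map
$P:\Omega^q(F)\to H^q(F)$ such that $P\omega=[\omega]$ for every closed form
$\omega$, and $Pg^\ast=g^\ast P$ for every isometry $g$ of $F$.
\end{prop}

\begin{proof}
Let $L$ be the Hilbert space completion of $\Omega^q(F)$ in the norm
$\|\omega\|^2=\int_F|\omega|^2\,d\mu$, where $\mu$ is the Riemannian measure.
Let $Z\subset\Omega^q(F)$ be the space of closed forms, $\overline{Z}$ its
closure in $L$, and $\pr:L\to\overline{Z}$ the orthogonal projection.

The class map $c:Z\to H^q(F)$ is bounded. Indeed, by Poincar\'e duality there
are finitely many closed $(m-q)$-forms $\eta_i$ such that the numbers
$\int_F\omega\wedge\eta_i$ are linear coordinates of $[\omega]$, and the
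Cauchy-Schwarz inequality gives
\[ \Big|\int_F\omega\wedge\eta_i\Big|\leq\|\omega\|\,\|\eta_i\|. \]
So $c$ extends to a continuous linear map $\bar c:\overline{Z}\to H^q(F)$. Set
\[ P\omega=\bar c(\pr\omega). \]
If $\omega$ is closed, then $\pr\omega=\omega$ and $P\omega=[\omega]$. An
isometry $g$ induces an orthogonal automorphism $g^\ast$ of $L$ that maps
$\overline{Z}$ onto itself, so $g^\ast$ commutes with $\pr$. It commutes with
$c$, and hence with $\bar c$ by continuity.
\end{proof}

Now return to the bundle. On the cover $\fU$, the local system $\der^q$ is
given by $\der^q(U)=H^q(\pi^{-1}U)$ and the restriction maps.

\begin{lemma} \label{lem.PU}
There are linear maps $P_U:A^q(U)\to\der^q(U)$ that commute with restriction
and send each closed form to its class.
\end{lemma}

\begin{proof}
For $U\subset U_\alpha$, set $P_U(f_\alpha^\ast\omega)=f_\alpha^\ast P\omega$.
If also $U\subset U_\beta$, then
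$f_\alpha^\ast\omega=f_\beta^\ast(g_{\alpha\beta}^\ast\omega)$ by
\eqref{equ.transition}, and
\[ f_\beta^\ast P(g_{\alpha\beta}^\ast\omega)
  =f_\beta^\ast g_{\alpha\beta}^\ast P\omega=f_\alpha^\ast P\omega. \]
Thus $P_U$ is independent of $\alpha$. For $V\subset U$ we may use the same
$\alpha$ on both sets, which proves compatibility with restriction. If
$f_\alpha^\ast\omega$ is closed, then so is $\omega$, and
$f_\alpha^\ast P\omega=[f_\alpha^\ast\omega]$.
\end{proof}

\section{Collapse of the Spectral Sequence}
\label{sec.collapse}

A first quadrant double complex, filtered by columns, has a spectral sequence
whose $E_1$-term is the vertical cohomology and which converges to the
cohomology of the total complex \cite[Theorem 14.14]{botttu}. Call a morphism
of such double complexes an \emph{equivalence} if it is an isomorphism on
vertical cohomology. Since $E_{r+1}=H(E_r,d_r)$, an equivalence induces an
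isomorphism of $(E_r,d_r)$ for every $r\geq1$. Since the filtrations are finite
in each degree, it also induces an isomorphism on total cohomology.

As in \cite{banagl} and \cite[\S 14]{botttu}, the Leray-Serre spectral sequence
of $\pi$ is that of the \v{C}ech-de Rham complex
\[ K^{p,q}=\prod_{\alpha_0<\cdots<\alpha_p}
   \Omega^q(\pi^{-1}U_{\alpha_0\ldots\alpha_p}). \]
Here the indices are ordered, and the product runs over the nonempty sets
$U_{\alpha_0\ldots\alpha_p}=U_{\alpha_0}\cap\cdots\cap U_{\alpha_p}$. The
horizontal differential $\delta$ is the alternating sum of restrictions, and
the vertical one is $d$. The total cohomology of $K$ is $H^\bullet(E)$. Because
$\fU$ is good, the \v{C}ech groups $E_2^{p,q}=H^p(\fU;\der^q)$ are the groups
$H^p(B;\der^q)$ \cite[Chapter III]{bredon}.

\begin{thm} \label{thm.main}
Let $\pi:E\to B$ be a flat, smooth bundle with closed fiber that satisfies
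hypothesis (1) or (2) of the introduction. Then its real Leray-Serre spectral
sequence has $d_r=0$ for all $r\geq2$, and
$H^k(E)\cong\bigoplus_{p+q=k}H^p(B;\der^q)$.
\end{thm}

\begin{proof}
Consider the double complexes
\[ A^{p,q}=\prod_{\alpha_0<\cdots<\alpha_p}A^q(U_{\alpha_0\ldots\alpha_p}),
\qquad
   M^{p,q}=\prod_{\alpha_0<\cdots<\alpha_p}\der^q(U_{\alpha_0\ldots\alpha_p}),
\]
with differentials $(\delta,d)$ and $(\delta,0)$, respectively. The maps $P_U$
of Lemma \ref{lem.PU} commute with restriction and vanish on exact forms.
Together with the inclusion, they therefore give morphisms of double complexes
\[ K\longleftarrow A\longrightarrow M. \]
On vertical cohomology, both arrows are the product of the maps
$H^q(A^\bullet(U))\to H^q(\pi^{-1}U)$, $[a]\mapsto[a]$. By Lemma
\ref{lem.local}, both are equivalences.

The vertical differential of $M$ is zero, so $M$ is the direct sum of its rows.
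Hence its spectral sequence has $d_r=0$ for $r\geq2$, and its total cohomology
in degree $k$ is $\bigoplus_{p+q=k}H^p(\fU;\der^q)$. The same is then true
of $K$.
\end{proof}

\begin{remark} \label{rem.dimension}
For closed $B$, the conclusion holds for every construction of the Leray-Serre
spectral sequence. The term $E_2$ is then finite dimensional, and by the
theorem it has the same dimension as $H^\bullet(E)$. A nonzero differential
would make $E_\infty$ too small.
\end{remark}

\section{Equivariant Cohomology}
\label{sec.equiv}

Proposition \ref{prop.P} concerns only the fiber, so it applies equally over
bases that are not manifolds.

\begin{thm} \label{thm.equiv}
Let $B$ be a connected CW complex with universal cover $\widetilde{B}$, and let
$G=\pi_1B$ act isometrically on a closed Riemannian manifold $F$. Then
\[ H^k(\widetilde{B}\times_G F)\cong\bigoplus_{p+q=k}H^p(B;\der^q). \]
In particular, $H^k_G(F)\cong\bigoplus_{p+q=k}H^p(G;H^q(F))$ for every discrete
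group $G$ acting isometrically on $F$.
\end{thm}

\begin{proof}
Write $S_\bullet$ for integral singular chains and $S^\bullet$ for real
singular cochains. For a cochain complex $C$ of $G$-modules in nonnegative
degrees, form the double complex
\[ D(C)^{p,q}=\Hom_G(S_p(\widetilde{B}),C^q). \]
Each $S_p(\widetilde{B})$ is a free $\intg G$-module, so $D$ takes equivariant
quasi-isomorphisms to equivalences.

The cochains of $\widetilde{B}\times_G F$ are the $G$-invariant cochains of its
covering $\widetilde{B}\times F$. The Eilenberg-Zilber theorem \cite{ez}
provides a chain homotopy equivalence
$S_\bullet(\widetilde{B}\times F)\simeq
S_\bullet(\widetilde{B})\otimes S_\bullet(F)$ whose maps and homotopies are
natural, hence equivariant. Thus $D(S^\bullet(F))$ has total cohomology
$H^\bullet(\widetilde{B}\times_G F)$.

Let $S^\bullet_\infty(F)$ denote the cochains on smooth simplices, and consider
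the equivariant cochain maps
\[ S^\bullet(F)\xrightarrow{\ \mathrm{restr}\ }S^\bullet_\infty(F)
   \xleftarrow{\ \int\ }\Omega^\bullet(F)
   \xrightarrow{\ P\ }(H^\bullet(F),0). \]
The first two are quasi-isomorphisms by smooth approximation and de Rham's
theorem \cite[Chapter 18]{lee}. The third is one by Proposition \ref{prop.P}.
So we may compute with $D(H^\bullet(F),0)$ instead. This double complex is the
direct sum of its rows, and row $q$ is the complex defining
$H^\bullet(B;\der^q)$. For the last assertion, take $B=K(G,1)$.
\end{proof}

The theorem includes actions that factor through a smooth, proper Lie group
action, since these preserve a metric by the proof of Lemma \ref{lem.atlas}.
When $B$ is a finite complex, for instance a closed PL manifold, the count in
Remark \ref{rem.dimension} shows that the spectral sequence of
$\widetilde{B}\times_G F\to B$ collapses at $E_2$ as well.

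\end{document}
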